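\documentclass{llncs}
\usepackage{amsmath}
\usepackage{algorithmic}
\newcommand{\abs}[1]{\lvert #1\rvert}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\title{Listing All Maximal Cliques in Sparse Graphs:\\
A Short Proof by Counting Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{degeneracy} at most $d$ if its vertices can be ordered so
that none has more than $d$ later neighbors. Eppstein, L\"offler, and Strash
proved that a variant of the Bron--Kerbosch algorithm lists the maximal
cliques of an $n$-vertex graph of degeneracy $d$ in time $O(dn3^{d/3})$.
We give a short, self-contained proof of their theorem. It rests on one
count: a call with $p$ candidate vertices leads to at most $3^{(p-j)/3}$
calls with exactly $j$ candidates. The proof needs no dynamic subgraph
structure, no appeal to the recurrence theorem of Tomita, Tanaka, and
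Takahashi, and no bound on the number of maximal cliques. The same count also
yields the optimal time bound $O(d(n-d)3^{d/3})$ and the extremal number
$(n-d)3^{d/3}$ of maximal cliques.
\end{abstract}

\section{Introduction}

Listing the maximal cliques of a graph is a basic task in the analysis of
social and biological networks, and it is commonly done with the backtracking
algorithm of Bron and Kerbosch~\cite{BK73}. An $n$-vertex graph can have as
many as $3^{n/3}$ maximal cliques, and no more~\cite{MM65}. Tomita, Tanaka,
and Takahashi~\cite{TTT06} showed that, with a suitable pivot rule, the search
takes time $O(3^{n/3})$ apart from writing the output.

Networks met in practice tend to be sparse, and for these much more is true.
Eppstein, L\"offler, and Strash~\cite{ELS10} ran the pivoting search once from
each vertex of a degeneracy ordering, and obtained a total time of
$O(dn3^{d/3})$, output included, on graphs of degeneracy~$d$. Later versions
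of their work reduce the space to linear~\cite{ES11} and sharpen the time to
$O(d(n-d)3^{d/3})$~\cite{ELS13}.

The proof in~\cite{ELS10} has three parts. An auxiliary subgraph, rebuilt for
every call, makes pivots quick to find. A two-variable recurrence for the
search time is reduced to the recurrence theorem of Tomita et al. Finally, the
time for output is bounded by an extremal theorem, which in turn relies on the
Moon--Moser bound. Here we analyze the same search by grouping its calls
according to their number of candidate vertices. We show that:
\begin{itemize}
\item The search from a vertex $v$ makes at most $3^{(d-j)/3}$ calls with
exactly $j$ candidates.
\item With plain lists and one fixed table, each of these calls takes time
$O((j+1)(\deg v+1))$, including any output that it writes.
\end{itemize}
The theorem follows because $\sum_j(j+1)3^{-j/3}$ converges and the degrees
sum to at most $2dn$. The first statement is proved by the induction that
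Kratsch and Wood used for the Moon--Moser bound (see~\cite{Wood11}), applied
to calls instead of cliques. Section~\ref{sec:compare} discusses this and our
other debts to earlier work.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, given by
adjacency lists. We write $\Gamma(v)$ for the set of neighbors of $v$, and
$\Gamma(R)$ for the set of vertices adjacent to every member of $R$, so that
$\Gamma(\emptyset)=V$. Put $s_v=\deg v+1$. Time is measured on a random access
machine with $O(\log n)$-bit words.

\subsection{Degeneracy}

\begin{definition}[degeneracy]
The degeneracy $d$ of $G$ is the largest minimum degree of a nonempty subgraph
of $G$.
\end{definition}

In time bounds we assume $d\ge1$, excluding only edgeless graphs. Deleting a
vertex of minimum degree until none remain produces a \emph{degeneracy
ordering}, in which no vertex has more than $d$ later neighbors. With the
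vertices kept in buckets by degree, this takes time $O(n+m)$~\cite{MB83}.
This standard fact is the only result that we use without proof.

Fix such an ordering, and split each adjacency list $\Gamma(v)$ into the list
$P_v$ of later neighbors and the list $X_v$ of earlier ones. We can then test
whether $x$ and $y$ are adjacent in time $O(d)$, by scanning $P_x$ and $P_y$.
Moreover $m=\sum_v\abs{P_v}\le dn$, so
\begin{equation}\label{eq:degrees}
\sum_v s_v=2m+n\le 3dn.
\end{equation}

\subsection{The Bron--Kerbosch Algorithm}

The first procedure in Fig.~\ref{fig:alg} is the Bron--Kerbosch algorithm with
the pivot rule of Tomita et al. It extends a clique $R$ by vertices of $P$,
while $X$ holds the common neighbors of $R$ that may not be used. Ties between
pivots, and the order of the loop, are arbitrary.

\begin{figure}[tb]
{\bf proc} BronKerboschPivot($P$, $R$, $X$)
\begin{algorithmic}[1]
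\STATE {\bf if} $P\cup X=\emptyset$ {\bf then} report $R$ and return
\STATE let the pivot $u$ be a vertex of $P\cup X$ with the most neighbors in $P$
\STATE $B\leftarrow P\setminus\Gamma(u)$
\FOR{each $w\in B$}
  \STATE BronKerboschPivot($P\cap\Gamma(w)$, $R\cup\{w\}$, $X\cap\Gamma(w)$)
  \STATE move $w$ from $P$ to $X$
\ENDFOR
\end{algorithmic}

\medskip
{\bf proc} BronKerboschDegeneracy($G$)
\begin{algorithmic}[1]
\STATE compute a degeneracy ordering and the lists $P_v$, $X_v$
\FOR{each vertex $v$ in this ordering}
  \STATE BronKerboschPivot($P_v$, $\{v\}$, $X_v$)
\ENDFOR
\end{algorithmic}
\caption{The pivoting search~\cite{BK73,TTT06}, and the algorithm of Eppstein,
L\"offler, and Strash~\cite{ELS10}.}
\label{fig:alg}
\end{figure}

The \emph{candidates} of a call are the vertices in $P$ when the call begins.
Its \emph{tree} consists of the call and all its descendants. A child has
fewer candidates than its parent, since $w\notin\Gamma(w)$. A call is
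\emph{valid} if $R$ is a clique and $\Gamma(R)$ is the disjoint union of $P$
and $X$. The children of a valid call are valid.

\section{The Algorithm}

We now analyze BronKerboschDegeneracy, the second procedure in
Fig.~\ref{fig:alg}. We begin with the usual correctness argument, included for
completeness.

\begin{lemma}\label{lem:correct}
A valid call, together with its descendants, reports once each maximal clique
$C$ of $G$ with $R\subseteq C\subseteq R\cup P$, and reports nothing else.
\end{lemma}

\begin{proof}
Use induction on $\abs{P}$. If $P\cup X=\emptyset$, then $R$ is maximal and is
the only such clique. Otherwise every such $C$ meets $B$, or else $u$ would be
adjacent to all of $C$, contrary to maximality. By induction, the child for
$w$ reports exactly those $C$ whose first vertex in the loop over $B$ is $w$.
\end{proof}

\begin{theorem}\label{thm:correct}
The output of \emph{BronKerboschDegeneracy} consists of the maximal cliques of
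$G$, each listed once.
\end{theorem}

\begin{proof}
The call for $v$ is valid. By Lemma~\ref{lem:correct} it lists the maximal
cliques whose earliest vertex is $v$.
\end{proof}

For the running time, we first count the calls and then bound the cost of one.

\begin{lemma}\label{lem:count}
Let $p,j\ge0$ be integers. The tree of a call with at most $p$ candidates
contains at most $3^{(p-j)/3}$ calls with exactly $j$ candidates.
\end{lemma}

\begin{proof}
Use induction on $p$. As the bound increases with $p$, we may assume that the
root has exactly $p$ candidates. If $j\ge p$, or if the root has no children,
then only the root can be counted, and only when $j=p$. So let $j<p$ and
$k=\abs{B}\ge1$. The pivot has $p-k$ neighbors in $P$, and no candidate has
more. Hence each of the $k$ children has at most $p-k$ candidates, and the
number of calls to be counted is at most
\[
k\cdot3^{(p-k-j)/3}\le 3^{(p-j)/3}.
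\]
The last step is the inequality $k^3\le3^k$, which holds for $k=1,2,3$ and
persists because $(1+1/k)^3<3$ for $k\ge3$.
\end{proof}

\begin{lemma}\label{lem:cost}
Consider the tree of the call \emph{BronKerboschPivot}$(P_v,\{v\},X_v)$.
After $O(d^2s_v)$ time for preparation, each call in this tree with $j$
candidates takes time $O((j+1)s_v)$, including its own output but excluding
its descendants.
\end{lemma}

\begin{proof}
Number the neighbors of $v$ consecutively, starting with $P_v$, and use these
numbers to index a table of the adjacencies between $\Gamma(v)$ and $P_v$.
The table has at most $ds_v$ entries, each found in time $O(d)$.

Throughout the tree we have $P\subseteq P_v$, $X\subseteq\Gamma(v)$, and
$R\subseteq\Gamma(v)\cup\{v\}$. Store $P$ and $X$ as lists of indices and $R$
as a list of vertices; each list has length at most $s_v$. Every adjacency
test made by a call is between a vertex of $P\cup X$ and a candidate, so it is
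a single lookup. Finding $u$ and $B$ therefore takes time $O((j+1)s_v)$. Each
of the at most $j$ iterations of the loop scans and copies the three lists in
time $O(s_v)$, and reporting $R$ also takes time $O(s_v)$.
\end{proof}

\begin{theorem}[Eppstein, L\"offler, and Strash~\cite{ELS10}]\label{thm:main}
On an $n$-vertex graph of degeneracy $d$, \emph{BronKerboschDegeneracy} lists
all maximal cliques in time $O(dn3^{d/3})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:count} and~\ref{lem:cost}, the time spent on a vertex $v$
is at most a constant times
\begin{equation}\label{eq:vertex}
d^2s_v+\sum_{j\ge0}3^{(\abs{P_v}-j)/3}(j+1)s_v
\;\le\; s_v\bigl(d^2+11\cdot3^{\abs{P_v}/3}\bigr),
\end{equation}
because $\sum_{j\ge0}(j+1)3^{-j/3}=(1-3^{-1/3})^{-2}<11$. Since
$\abs{P_v}\le d$ and $d^2=O(3^{d/3})$, this is $O(s_v3^{d/3})$.
By~\eqref{eq:degrees}, the sum over all $v$ is $O(dn3^{d/3})$, which also
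covers the $O(n+m)$ time for the ordering.
\end{proof}

This completes the proof of the main theorem. A more careful summation
of~\eqref{eq:vertex} gives the sharper bound of~\cite{ELS13}, with no change
to the algorithm.

\begin{corollary}\label{cor:optimal}
\emph{BronKerboschDegeneracy} runs in time $O(d(n-d)3^{d/3})$.
\end{corollary}

\begin{proof}
If $n\ge2d$, then $n\le2(n-d)$ and Theorem~\ref{thm:main} applies. Otherwise
$d<n<2d$, so every $s_v$ is less than $2d$. The ordering and the terms
$d^2s_v$ then cost $O(d^4)=O(3^{d/3})$ in all. The last $d$ vertices have at
most $d-1,\dots,1,0$ later neighbors respectively, so the remaining terms
of~\eqref{eq:vertex} sum to at most
\[
22d\Bigl((n-d)3^{d/3}+\sum_{i=0}^{d-1}3^{i/3}\Bigr),
\]
which is $O(d(n-d)3^{d/3})$.
\end{proof}

\section{Worst-case Bounds on the Number of Maximal Cliques}

The extremal theorem of~\cite{ELS10} was not needed above, but it follows from
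the case $j=0$ of Lemma~\ref{lem:count}. The way of splitting the ordering and
the extremal graph are both taken from~\cite{ELS10}.

\begin{theorem}[\cite{ELS10}]
If $3$ divides $d$ and $n\ge d+3$, then the maximum number of maximal cliques
over all $n$-vertex graphs of degeneracy $d$ equals $(n-d)3^{d/3}$.
\end{theorem}

\begin{proof}
We prove the two inequalities in turn.

\paragraph{An Upper Bound.}
Only calls without candidates report cliques. By Lemmas~\ref{lem:correct}
and~\ref{lem:count}, for any valid call $(P,R,X)$ at most $3^{\abs{P}/3}$
maximal cliques lie between $R$ and $R\cup P$. Let $L$ consist of the last
$d+3$ vertices of the ordering. The call $(L,\emptyset,V\setminus L)$ shows
that at most $3\cdot3^{d/3}$ maximal cliques lie inside $L$. Every other
maximal clique has its earliest vertex $v$ among the $n-d-3$ vertices outside
$L$, and the call $(P_v,\{v\},X_v)$ shows that each such $v$ accounts for at
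most $3^{d/3}$. The total is at most $(n-d)3^{d/3}$.

\paragraph{A Lower Bound.}
Take the complete multipartite graph with one part of size $n-d$ and $d/3$
further parts of size $3$. Its maximal cliques are the $(n-d)3^{d/3}$
transversals of the parts. Every degree is $d$ or $n-3\ge d$, so the
degeneracy is at least $d$. A nonempty subgraph either meets the first part,
whose vertices have degree $d$, or has at most $d$ vertices. Hence the
degeneracy is exactly~$d$.
\end{proof}

Each maximal clique in this example has $d/3+1$ vertices. For these $n$ and
$d$, Corollary~\ref{cor:optimal} thus matches the size of the output up to a
constant factor.

\section{Comparison with Other Proofs}
\label{sec:compare}

Eppstein, L\"offler, and Strash~\cite{ELS10} obtain the exponential factor in
their bound by citing Theorem~3 of Tomita et al.~\cite{TTT06}, which solves
the recurrence $T(p)\le\max_k kT(p-k)+O(p^2)$. The hypothesis
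$T(p)\le c\,3^{p/3}$ leaves no room for the additive term when $k=3$, and
Tomita et al.\ strengthen it by subtracting a specially chosen quadratic
polynomial. Counting the calls with one fixed number of candidates removes the
additive term altogether, because a counted call has no counted descendant.
The cost of a call enters only afterwards, through a convergent series.

The original proof also charges the output separately, and so depends on the
extremal theorem and on the Moon--Moser bound. In Lemma~\ref{lem:cost}, a
reported clique lies in the closed neighborhood of $v$, so writing it fits
within the time already allowed for the call.

The branching step in Lemma~\ref{lem:count} is that of Wood's
proof~\cite{Wood11} of the Moon--Moser theorem; Wood credits a similar
argument for the bound $3^{n/3}$ to Kratsch. Those proofs count solutions, and
correspond to the case $j=0$. Counting solutions is not by itself enough here:
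Kobayashi and Kurita~\cite{KK26} show that the number of calls need not be
polynomial in the sizes of the input and output. Counting the subproblems of
each size is a familiar device in the analysis of branching algorithms with
memorization~\cite{Rob86,FK10}, and the principle that the many small calls
can pay for the few large ones underlies Uno's amortization
method~\cite{Uno14}. Our contribution is to observe that this one count
replaces both the recurrence analysis and the output analysis.

Nor is the table in Lemma~\ref{lem:cost} new as a data structure. Tomita et
al.\ use a full adjacency matrix, and San Segundo, Artieda, and
Strash~\cite{SAS18} remark that such a matrix can be combined with the
degeneracy ordering. Dasari, Ranjan, and Zubair~\cite{DRZ14} use partial
adjacency matrices to speed up the algorithm in practice. The $O(d)$-time
adjacency test that fills the table appears in~\cite{CE91}. For the proof, the
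advantage of the table is that it is built by brute force and never updated.
With one table at a time and recursion depth at most $d+1$, we use $O(dn)$
space. This is within the $O(dm)$ space bound of the original implementation,
but more than the $O(n+m)$ that Eppstein and Strash~\cite{ES11} achieve by
updating the auxiliary subgraph in place.

\section{Conclusion}

The $O(dn3^{d/3})$ bound for listing maximal cliques comes down to the
inequality $k^3\le3^k$, a convergent series, and the sum of the degrees. The
argument is insensitive to implementation details: for any constant $c$, a
cost of $O((j+1)^cs_v)$ per call changes only the constant
in~\eqref{eq:vertex}. In particular, with $c=2$ it also covers the
subgraph-based implementation of~\cite{ELS10}. It would be interesting to see
which other worst-case optimal enumeration algorithms can be analyzed as
briefly by counting their calls of each size.

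\end{document}
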